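\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NC}{\operatorname{NC}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}^1}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\Par}{\Psi^{\mathrm{par}}}

\begin{document}
\title[Shard intersections in infinite Coxeter groups]{Noncrossing partitions and shard intersections in infinite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Reading's shard intersection order from finite Coxeter groups to every Coxeter group $W$ of finite rank. The result is a complete lattice containing $W$ as an order ideal, on which the order is weaker than the weak order and graded by descents. For each Coxeter element $c$, the noncrossing partition poset $\NC_c(W)$ embeds in this lattice, and all existing meets are preserved. Although $\NC_c(W)$ need not be a lattice, we prove that its parabolic elements always form one, and that this is a sublattice of the lattice of parabolic shard intersections. For finite $W$ this is Reading's theorem. The whole of $\NC_c(W)$ is a sublattice of the whole shard intersection order exactly when each irreducible component of $W$ is finite or has rank two.
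\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank $n$, and let $c$ be a Coxeter element. The noncrossing partition poset $\NC_c(W)$ is the interval $[1,c]$ in the absolute order $\le_T$. For finite $W$ it is a lattice, as Brady and Watt \cite{BW} proved uniformly. Reading \cite{Rea} explained this by ordering the intersections of certain cones, the \emph{shards}, by reverse containment. He showed that the resulting lattice is a graded order on $W$, weaker than the weak order, and that the $c$-sortable elements form a sublattice isomorphic to $\NC_c(W)$.

The construction has since been carried to other finite arrangements and fans \cite{ReaBook,Miz} and interpreted in terms of wide subcategories \cite{Tho}. For infinite $W$, sortable elements were studied by Reading and Speyer \cite{RS}, and individual shards by Dana, Speyer and Thomas \cite{DST}. Two facts stand in the way of extending Reading's theorem. First, sortable elements no longer account for all noncrossing partitions. Second, $\NC_c(W)$ need not be a lattice. It is one for universal groups \cite{Bes} and in rank three \cite{DPS}, but not in most affine types \cite{McC} or in Gobet's examples of rank four \cite{Gob}. In affine type it was enlarged to a lattice by McCammond and Sulway \cite{MS}; see also \cite{HR}.

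In this paper we remove the finiteness hypothesis from Reading's theorem, and we determine what has to change. We do not assume that $W$ is crystallographic.

A \emph{family} is a set $K$ of shards whose relative interiors have a common point, called a \emph{base point} of $K$. Let $\Gamma(K)$ be the intersection of the shards in $K$, and let $W(K)$ be the group generated by the reflections in their hyperplanes. The \emph{shard intersection order} is the set $\Psi$ of all families, with
\[K\preceq L\quad\Longleftrightarrow\quad \Gamma(K)\supseteq\Gamma(L)\ \text{ and }\ W(K)\subseteq W(L).\]
For $w\in W$, let $\psi(w)$ be the set of shards containing a lower facet of the chamber of $w$.

\begin{theorem}\label{main lattice}
The poset $(\Psi,\preceq)$ is a complete lattice. The map $\psi$ is a bijection from $W$ to an order ideal of $\Psi$. The order induced on $W$ is weaker than the weak order and is graded by the number of right descents.
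\end{theorem}

The next statement shows that, for finite $W$, this is Reading's lattice. Both statements are proved in Section~\ref{int sec}.

\begin{prop}\label{main graded}
The families having a base point in the Tits cone $\T$ form a graded lattice $\Psi^\T$. The map $K\mapsto\Gamma(K)\cap\T$ identifies it with the set of all intersections of shards with $\T$, ordered by reverse containment and ranked by codimension.
\end{prop}

Let $E$ be the Euler form of $c$. For each positive root $\beta$ whose reflection lies in $\NC_c(W)$, we will see that the functional $\omega_\beta=E(\,\cdot\,,\beta)-E(\beta,\cdot\,)$ lies in the relative interior of a shard of the hyperplane $H_\beta$. We call this shard a \emph{$c$-shard}, and we call a family of $c$-shards a \emph{$c$-family}. A \emph{cycle} in a family is a cyclic sequence of at least two of its $c$-shards, with distinct roots $\beta_i$, such that $E(\beta_i,\beta_{i+1})\ne0$ for all $i$. A family without cycles is \emph{acyclic}. For $u\in\NC_c(W)$, let $W(u)$ be the group generated by the reflections $t\le_Tu$.

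\begin{theorem}\label{main camb}
The $c$-families form a complete sublattice of $\Psi$, and $\psi(w)$ is a $c$-family if and only if $w$ is $c$-sortable. There is an isomorphism $u\mapsto K(u)$ from $\NC_c(W)$ to the poset of acyclic $c$-families, with $W(K(u))=W(u)$. It takes every meet that exists in $\NC_c(W)$ to the meet in $\Psi$.
\end{theorem}

A family $K$ or a noncrossing partition $u$ is \emph{parabolic} if $W(K)$ or $W(u)$ is a parabolic subgroup, possibly infinite. Let $\Par$ be the set of parabolic families, so that $\psi(W)\subseteq\Psi^\T\subseteq\Par\subseteq\Psi$. For finite $W$ these four sets coincide, and the following theorem specializes to Reading's.

\begin{theorem}\label{main par}
The poset $\Par$ is a lattice, and the parabolic noncrossing partitions form a sublattice of it. Moreover, if $u\in\NC_c(W)$ is parabolic, then $u\wedge v$ exists for every $v\in\NC_c(W)$, and $W(u\wedge v)=W(u)\cap W(v)$.
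\end{theorem}

The last theorem describes what happens for the full poset $\NC_c(W)$. The hypothesis of its first part is plainly necessary.

\begin{theorem}\label{main sharp}
\begin{enumerate}
\item[(i)] If $\NC_c(W)$ is a lattice, then the acyclic families form a complete lattice, with $W$ as an order ideal and $\NC_c(W)$ as a sublattice.
\item[(ii)] The poset $\NC_c(W)$ is a sublattice of $\Psi$ itself if and only if every irreducible component of $W$ is finite or has rank two.
\end{enumerate}
\end{theorem}

We do not determine for which pairs $(W,c)$ the poset $\NC_c(W)$ is a lattice.

Theorem~\ref{main lattice} rests on a convexity lemma, Lemma~\ref{convex}, which replaces the arguments about simplicial arrangements in \cite{Rea}. The definition of $\Psi$ is suggested by two descriptions known in finite type, one using relative interiors of shards \cite{ReaBook} and one using containment of reflection subgroups \cite{STW}. Theorems~\ref{main camb}--\ref{main sharp} are proved in Sections~\ref{camb sec} and~\ref{nc sec}, using quiver representations. We build on the correspondence between noncrossing partitions and exceptional subcategories, established in the crystallographic case in \cite{IT,IS,HK}, and on the interpretation of shards as stability domains \cite{Tho,DST}. The main step toward Theorem~\ref{main par} is to show that a parabolic family has no cycles.

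\section{Reflection subgroups and shards}\label{shard sec}

This section fixes notation and proves the convexity lemma. See \cite{Hum} for background.

Let $V$ have basis $\{\alpha_s:s\in S\}$ and symmetric form $(\alpha_s,\alpha_t)=-2\cos(\pi/m(s,t))$. Let $\Phi$ be the root system, and let $t_\beta(v)=v-(\beta,v)\beta$. Put $\inv(w)=\{\beta\in\Phi^+:w^{-1}\beta<0\}$. The weak order $\le$ is containment of inversion sets.

The hyperplanes $H_\beta=\{x:x(\beta)=0\}$ lie in $V^*$. Let $B$ be the dominant chamber, and let $B_J$ be its face on which $\alpha_s$ vanishes for $s\in J$. The Tits cone $\T=\bigcup_w wB$ is convex. It consists of the points that are negative on only finitely many positive roots. Its interior consists of its points with finite stabilizer, and the arrangement is locally finite there. We write $C^\circ$ for the relative interior of a convex set $C$.

For a set $D$ of roots, $W[D]$ is the group generated by their reflections. We recall some results of Dyer \cite{Dyer}. A reflection subgroup $R$ has roots $\Phi(R)=\{\beta:t_\beta\in R\}$ and \emph{canonical roots}
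\[\Delta(R)=\{\beta\in\Phi^+\cap\Phi(R):\inv(t_\beta)\cap\Phi(R)=\{\beta\}\}.\]
The reflections in $\Delta(R)$ are Coxeter generators of $R$, and with respect to them the inversion set of $g\in R$ is $\inv(g)\cap\Phi(R)$. For distinct canonical roots, $-(\beta,\gamma)$ is of the form $2\cos(\pi/m)$ or is at least $2$. If $D\subseteq\Delta(R)$, then $\Delta(W[D])=D$.

Let $\supp_R(g)\subseteq\Delta(R)$ be the set of letters in a reduced word for $g\in R$. Then
\begin{equation}\label{supp}
W[\supp_R(g)]=W[\inv(g)\cap\Phi(R)].
\end{equation}
Thus $\supp_R(g)$ is determined by $\inv(g)\cap\Phi(R)$. Also, if $g\in W[D]$ with $D\subseteq\Delta(R)$, then $\inv(g)\cap\Phi(R)\subseteq\Phi(W[D])$.

A parabolic subgroup $gW_Jg^{-1}$, with $g$ minimal in $gW_J$, has canonical roots $\{g\alpha_s:s\in J\}$. Hence any subset of them generates a parabolic subgroup. Any intersection of parabolic subgroups is parabolic. All of these facts remain true if $(\alpha_s,\alpha_t)<-2$ is allowed when $m(s,t)=\infty$.

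For a point or subset $X$ of $V^*$, let $\Phi_X$ be the set of roots vanishing on $X$. It is the root system of $R_X=W[\Phi_X]$. We abbreviate $\Delta(R_X)$ and $\supp_{R_X}$ to $\Delta_X$ and $\supp_X$. Since $s$ permutes $\Phi^+\setminus\{\alpha_s\}$,
\begin{equation}\label{reflect}
\Delta_{sx}=s\Delta_x\quad\text{whenever }x(\alpha_s)\ne0.
\end{equation}

A rank-two subsystem (the set of all roots in a plane spanned by roots) \emph{cuts} $H_\beta$ if it contains $\beta\in\Phi^+$ as a non-canonical root. Equivalently, it contains $\beta$ and another inversion of $t_\beta$. Thus the \emph{shards} of $H_\beta$ are the closed regions into which $H_\beta$ is divided by the finitely many hyperplanes $H_\gamma$ with $\gamma\in\inv(t_\beta)\setminus\{\beta\}$; compare \cite{DST}. In particular:
\begin{equation}\label{interior}
x\text{ is in the relative interior of a shard of }H_\beta\iff\beta\in\Delta_x.
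\end{equation}

\begin{lemma}\label{convex}
Let $C\subseteq V^*$ be nonempty and convex, and let $D_C=\bigcap_{z\in C^\circ}\Delta_z$, a subset of $\Delta_C$. Some shard of $H_\beta$ contains $C$ if and only if $t_\beta\in W[D_C]$. In that case, every shard of $H_\beta$ that meets $C^\circ$ contains $C$.
\end{lemma}

\begin{proof}
Suppose a shard of $H_\beta$ contains $C$, and let $z\in C^\circ$. No inversion of $t_\beta$ takes both signs on $C$, so an inversion vanishing at $z$ vanishes on $C$. Thus $\inv(t_\beta)\cap\Phi_z=\inv(t_\beta)\cap\Phi_C$, and \eqref{supp} gives $\supp_C(t_\beta)=\supp_z(t_\beta)\subseteq\Delta_z$. This holds for every $z$, so $t_\beta\in W[D_C]$.

Conversely, let $t_\beta\in W[D_C]$. For $z\in C^\circ$ we have $D_C\subseteq\Delta_z$, so $\inv(t_\beta)\cap\Phi_z\subseteq\Phi(W[D_C])\subseteq\Phi_C$. Hence each inversion of $t_\beta$ either vanishes on $C$ or has a constant nonzero sign on $C^\circ$. A shard of $H_\beta$ meeting $C^\circ$ therefore contains $C^\circ$, and so contains $C$.
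\end{proof}

\section{Intersections of shards}\label{int sec}

In this section we prove Theorem~\ref{main lattice} and Proposition~\ref{main graded}.

Write $D(K)$ for the set of positive roots of the shards in a family $K$. By \eqref{interior}, the families with base point $x$ correspond bijectively to the subsets $D\subseteq\Delta_x$. We denote them by $K(x,D)$. In particular $D(K)=\Delta(W(K))$. Distinct shards of one hyperplane meet only in their relative boundaries, so $W(K)$ and $\Gamma(K)$ determine $K$. Thus $\preceq$ is a partial order. Its least element is the empty family, and its greatest element is $\{H_{\alpha_s}:s\in S\}$.

If $x$ is a base point of $K$ and $y\in\Gamma(K)$, then every point of the half-open segment $[x,y)$ is a base point of $K$. If $K$ is finite, then its set of base points is $\Gamma(K)^\circ$, and this set is open in $\bigcap_{\beta\in D(K)}H_\beta$.

\begin{lemma}\label{one point}
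If $W(K)\subseteq W(L)$ and $\Gamma(K)$ contains one base point of $L$, then $K\preceq L$.
\end{lemma}

\begin{proof}
The reflection of a shard $\Sigma\in K$ lies in $W(L_0)$ for some finite $L_0\subseteq L$. For $C=\Gamma(L_0)$ we have $D(L_0)\subseteq D_C$, and $\Sigma$ meets $C^\circ$. By Lemma~\ref{convex}, $\Sigma\supseteq C\supseteq\Gamma(L)$.
\end{proof}

\begin{prop}\label{meet}
Let $(K_i)$ be a nonempty collection of families, with base points $x_i$. Let $C$ be the convex hull of the $x_i$, and let $y\in C^\circ$. Then the $K_i$ have a meet, namely
\[K(y,D),\qquad\text{where }D=D_C\cap\bigcap_i\Phi(W(K_i)).\]
Thus $\Psi$ is a complete lattice. The subsets $\Psi^\T$ and $\Par$ are closed under arbitrary meets, so they are complete lattices as well.
\end{prop}

\begin{proof}
The shards of $K(y,D)$ contain $C$ by Lemma~\ref{convex}, so $K(y,D)$ is a lower bound by Lemma~\ref{one point}. Let $L$ be any lower bound, and let $\beta\in D(L)$. Since $\Gamma(L)\supseteq C$, Lemma~\ref{convex} gives $\supp_C(t_\beta)\subseteq D_C$. Since $t_\beta\in W(K_i)$,
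\[\inv(t_\beta)\cap\Phi_C\subseteq\inv(t_\beta)\cap\Phi_{x_i}\subseteq\Phi(W(K_i)).\]
By \eqref{supp}, $\supp_C(t_\beta)\subseteq D$. Hence $W(L)\subseteq W[D]$, and Lemma~\ref{one point} gives $L\preceq K(y,D)$.

If every $x_i$ is in $\T$, then so is $y$. If every $K_i$ is parabolic, then $P=\bigcap_iW(K_i)$ is a parabolic subgroup contained in $R_C$. In that case $D\subseteq\Delta_C\cap\Phi(P)\subseteq\Delta(P)$, so $W[D]$ is parabolic. Finally, the greatest element of $\Psi$ lies in both subsets.
\end{proof}

Call a base point $x$ of $K$ \emph{generic} if $\Delta_x=D(K)$. Every $K\in\Psi^\T$ is parabolic and has a generic base point in $\T$. Indeed, suppose $gB_J^\circ$ contains a base point, with $g$ minimal in $gW_J$. Then $D(K)=\{g\alpha_s:s\in I\}$ for some $I\subseteq J$, and we may move the base point slightly into $gB_I^\circ$.

\begin{proof}[Proof of Proposition~\ref{main graded}]
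Let $K,L\in\Psi^\T$ have generic base points $x,y\in\T$. If $\Gamma(K)\cap\T\supseteq\Gamma(L)\cap\T$, then $W(K)\subseteq R_y=W(L)$, so $K\preceq L$ by Lemma~\ref{one point}. The converse is clear. Next, let $C$ be the intersection of $\T$ with a set of shards, and let $z\in C^\circ$. By Lemma~\ref{convex}, $\Gamma(K(z,D_C))$ contains $C$, and the reflections of the given shards lie in $W[D_C]$. By Lemma~\ref{one point}, those shards contain $\Gamma(K(z,D_C))$. Hence $C=\Gamma(K(z,D_C))\cap\T$.

The codimension of $\Gamma(K)\cap\T$ is $|K|$. To see that this is a rank function, suppose $K\preceq L$. Only finitely many hyperplanes strictly separate $x$ from $y$. After moving $x$ along $[x,y)$, we may therefore assume that $x\in gB_I^\circ$ and $y\in gB_J^\circ$ with $I\subseteq J$, and that $x$ is still generic. For $I\subseteq I'\subseteq J$, the family $K(z,\Delta_z)$ with $z\in gB_{I'}^\circ$ has $|I'|$ elements, and it increases with $I'$ by Lemma~\ref{one point}. This gives a chain from $K$ to $L$ in which the size goes up by one at each step.
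\end{proof}

Let $w\in W$ and $x\in wB_{\Des(w)}^\circ$. Then $x\in\T^\circ$ and $\Delta_x=\{-w\alpha_s:s\in\Des(w)\}$. These are the \emph{cover roots} of $w$. Every lower facet of $wB$ contains $x$, so
\begin{equation}\label{psi}
\psi(w)=K(x,\Delta_x)\qquad\text{and}\qquad\inv(w)=\{\beta\in\Phi^+:x(\beta)\le0\}.
\end{equation}
By \cite[Theorem~8.1]{RS}, for each cover root $\beta$ of $w$ there is a unique minimal element $j(w,\beta)$ among the elements $v\le w$ with $\beta\in\inv(v)$. Furthermore, $w$ is the join of these \emph{canonical joinands} in the weak order.

\begin{proof}[Proof of Theorem~\ref{main lattice}]
Proposition~\ref{meet} gives the first assertion. The families with a base point in $\T^\circ$ form an order ideal, by the observation about half-open segments. We show that each such family $K$ is in the image of $\psi$.

Choose a generic base point $x\in\T^\circ$, and let $w$ be the longest element with $x\in wB$. Choose $x$ so that $w$ is as short as possible. We have $x\in wB_I^\circ$ with $I\subseteq\Des(w)$. Suppose $s\in\Des(w)\setminus I$, and let $z\in wB_{I\cup\{s\}}^\circ$. Then $z\in\Gamma(K)\cap\T^\circ$ and $D(K)\subseteq\Delta_z$, so $z$ is a base point. For small $\epsilon>0$, the point $x'=z+\epsilon(z-x)$ is a generic base point in $\T^\circ$. Every positive root that is nonpositive at $x'$ is nonpositive at $z$, so it lies in $\inv(w)$. But $-w\alpha_s\in\inv(w)$ is positive at $x'$. This contradicts the choice of $x$. Hence $I=\Des(w)$ and $K=\psi(w)$.

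Now let $\Sigma\subseteq H_\beta$ be a shard, and call $w$ an \emph{upper element} of $\Sigma$ if $\Sigma\in\psi(w)$. We claim that $j(w,\beta)$ is the same element $j(\Sigma)$ for all upper elements $w$. Join the corresponding facets of two upper elements by a generic segment in $\Sigma^\circ\cap\T^\circ$. The segment passes from one facet to the next through a face of codimension two, at which $\beta$ is canonical. The chambers around that face form a polygon in the weak order. The two upper elements in question are an atom of the polygon and its top. They are comparable, so they have the same $j(\,\cdot\,,\beta)$, proving the claim. Applying the previous paragraph to $\{\Sigma\}$ shows that $\psi(j(\Sigma))=\{\Sigma\}$.

Suppose $\psi(v)\preceq\psi(w)$, and take $x$ as in \eqref{psi}. Each $\Sigma\in\psi(v)$ contains $x$. A generic point of $\Sigma$ near $x$ gives an upper element $w'$ with $\inv(w')\subseteq\inv(w)$. Thus $j(\Sigma)\le w$, and taking the join over $\Sigma$ gives $v\le w$. In particular $\psi$ is injective. The grading comes from Proposition~\ref{main graded}.
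\end{proof}

\section{Quiver representations and unfolding}\label{quiver sec}

Here we prove two acyclicity criteria for quiver representations, and then attach a quiver to $(W,c)$.

All representations are finite-dimensional over $\mathbb C$. We write $E$ for the Euler form of a quiver and $e_i$ for its simple roots, and we evaluate forms on a representation through its dimension vector. Let $\theta$ be a real linear functional. A representation $M$ with $\theta(M)=0$ is \emph{$\theta$-semistable} if $\theta(N)\ge0$ for all subrepresentations $N$. It is \emph{$\theta$-stable} if it is nonzero and the inequality is strict for $0\ne N\ne M$. The semistable representations form a wide (exact abelian and extension-closed) subcategory, whose simple objects are the stable ones \cite{King}. We call composition factors in this subcategory \emph{stable factors}. A representation is \emph{rigid} if it has no self-extensions, and \emph{exceptional} if it is also indecomposable.

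We use four known results.

\begin{enumerate}
\item[(Q1)] \cite{Kac} Consider any finite quiver, with loops and cycles allowed. Its real roots are the images of the loop-free simple roots under the group generated by their reflections. An indecomposable $M$ with $E(M,M)=1$ has a real root as its dimension vector. Each positive real root $b$ is the dimension vector of a unique indecomposable $M_b$. Being isomorphic to all of its rescalings, $M_b$ is nilpotent.
\item[(Q2)] (Gabriel; see \cite{DX}.) Let $\X$ be a finite set of nonisomorphic $\theta$-stable representations. Its \emph{Ext quiver} has $\dim\Ext(X,Y)$ arrows from $X$ to $Y$. The category of representations filtered by members of $\X$ is equivalent to the category of nilpotent representations of the Ext quiver. The equivalence respects Euler forms.
\item[(Q3)] \cite{IS,CB} Number the $N$ vertices of an acyclic quiver so that arrows increase. If $t_{b_1}\cdots t_{b_N}=t_{e_1}\cdots t_{e_N}$ for positive real roots $b_i$, then the $M_{b_i}$ are exceptional, and $\Hom(M_{b_j},M_{b_i})=\Ext(M_{b_j},M_{b_i})=0$ for $j>i$. The wide subcategory generated by $M_{b_1},\ldots,M_{b_k}$ consists of the $M$ with $\Hom(M_{b_j},M)=\Ext(M_{b_j},M)=0$ for all $j>k$. It is equivalent to the category of representations of an acyclic quiver with $k$ vertices.
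\item[(Q4)] \cite{Sch} For an acyclic quiver, an exceptional $M$ is stable for the functional $E(\,\cdot\,,M)-E(M,\cdot\,)$. If every representation of dimension $a+b$ has a subrepresentation of dimension $a$, then $E(a,b)\ge0$.
\end{enumerate}

A representation of an acyclic quiver is a nilpotent module over the preprojective algebra, with the reversed arrows acting as zero. The next lemma is a known property of the reflection functors of \cite{BK}; see \cite{SY}. We include the short proof.

\begin{lemma}\label{functor}
If there is a $\theta$-stable nilpotent preprojective module of dimension $b$, and $\theta(e_i)\ne0$, then there is an $s_i\theta$-stable one of dimension $s_ib$.
\end{lemma}

\begin{proof}
By duality, assume $\theta(e_i)>0$. Let $M$ be the module, and let $\widehat M$ be the direct sum of its spaces at the neighbors of $i$, with multiplicity. The arrows at $i$, with the signs of the preprojective relation, give maps $f:M_i\to\widehat M$ and $g:\widehat M\to M_i$ with $gf=0$. The simple module at $i$ is not a quotient of $M$, so $g$ is onto. Replace $M_i$ by $\ker g$, replace $f$ by the inclusion, and replace $g$ by $fg$. The result is a preprojective module $M'$ of dimension $s_ib$. Paths between vertices other than $i$ act as before, so $M'$ is nilpotent.

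Given a submodule $N'\subseteq M'$, define a submodule $N\subseteq M$ by keeping the spaces away from $i$ and putting $N_i=g(\widehat N)$. Since $N'_i\subseteq\widehat N\cap\ker g$, we have $\dim N'=s_i\dim N-re_i$ with $r\ge0$. Hence $(s_i\theta)(N')=\theta(N)+r\theta(e_i)\ge0$. Equality forces $r=0$ and $N\in\{0,M\}$, and so $N'\in\{0,M'\}$.
\end{proof}

In the next two statements, the notation of Section~\ref{shard sec} refers to the Weyl group of an acyclic quiver.

\begin{lemma}\label{stable}
Let $b$ be the dimension vector of a $\theta$-stable representation.
\begin{enumerate}
\item[(i)] If $b$ is a real root, then $b\in\Delta_\theta$.
\item[(ii)] Let $U$ be the span of the roots of a parabolic subgroup $P$. If $b\in U$ and $\theta|_U=0$, then $b\in\Delta(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) for all nilpotent preprojective modules $M$, by induction on the height of $b$. If $b$ is not simple, choose $i$ with $(b,e_i)>0$. Then $2\dim M_i>\dim\widehat M$, so $f$ is not injective or $g$ is not onto. The simple module at $i$ is thus a proper submodule or quotient of $M$, and $\theta(e_i)\ne0$. Now apply Lemma~\ref{functor}, induction, and \eqref{reflect}.

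For (ii), write $P=hW_Jh^{-1}$ with $h$ minimal in its coset. Stability is an open condition on the functionals vanishing on $U$, so we may assume that $\theta$ vanishes on no root outside $U$. The inversions of $h$ lie outside $U$. We can therefore apply Lemma~\ref{functor} along a reduced word for $h$. This yields an $h^{-1}\theta$-stable nilpotent module of dimension $h^{-1}b$. It is supported on $J$, where $h^{-1}\theta$ vanishes, so it is simple. A simple nilpotent module has dimension $e_j$ for some $j$.
\end{proof}

\begin{prop}\label{acyclic}
Let $\X$ be a finite set of nonisomorphic $\theta$-stable exceptional representations. Its Ext quiver has no directed cycle in either of the following cases.
\begin{enumerate}
\item[(i)] The set $\X$ is the set of stable factors of a rigid $\theta$-semistable representation.
\item[(ii)] The dimension vectors of $\X$ lie in the span $U$ of the roots of a parabolic subgroup $P$, and $\theta|_U=0$.
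\end{enumerate}
\end{prop}

\begin{proof}
In case (i), (Q2) gives a rigid nilpotent representation of the Ext quiver with full support. Its orbit is dense, so every representation of the same dimension is nilpotent. This excludes directed cycles.

In case (ii), perturb $\theta$ so that it still vanishes on $U$ but vanishes on no integer vector outside $U$. Suppose distinct members $X_1,\ldots,X_p$, of dimensions $b_1,\ldots,b_p$, form a directed cycle. Put $b=\sum b_i$. The semistable representations of dimension $b$ form a nonempty Zariski-open set. By Lemma~\ref{stable}(ii), their stable factors have dimensions in $\Delta(P)$. This set is linearly independent and contains the $b_i$. So each of these representations has a subrepresentation of some dimension $b_i$. Having a subrepresentation of a given dimension is a closed condition, so one index $i$ serves for all representations of dimension $b$. By (Q4), $E(b_i,b-b_i)\ge0$. But $E(b_i,b-b_i)=-\sum_{j\ne i}\dim\Ext(X_i,X_j)<0$.
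\end{proof}

We return to $W$ and fix $c=s_1\cdots s_n$. The Euler form on $V$ is defined by setting $E(\alpha_{s_i},\alpha_{s_j})$ equal to $(\alpha_{s_i},\alpha_{s_j})$, $1$ or $0$ according as $i<j$, $i=j$ or $i>j$.

The following unfolding is of a standard kind, going back to Lusztig; see \cite{CP,Heng}. Let $\Lambda$ be the product of the sets $\{1,\ldots,m(s,t)-1\}$ over all pairs $\{s,t\}$ of distinct generators with $m(s,t)<\infty$. For such a pair, let $A_{st}$ act on $\mathbb R^\Lambda$ as the adjacency matrix of a path in the coordinate $\{s,t\}$, and as the identity in the other coordinates. If $m(s,t)=\infty$, let $A_{st}$ be twice the identity. These symmetric matrices have a common positive eigenvector $d$, with $A_{st}d=-(\alpha_s,\alpha_t)d$.

Let $Q$ be the quiver on $S\times\Lambda$ with $(A_{s_is_j})_{\lambda\mu}$ arrows from $(s_i,\lambda)$ to $(s_j,\mu)$ for $i<j$. Let $\phi(s)$ be the product of the commuting simple reflections at $\{s\}\times\Lambda$. For finite $m(s,t)$, the subquiver on $\{s,t\}\times\Lambda$ is a union of diagrams of type $A_{m(s,t)-1}$, so $\phi(s)\phi(t)$ has order $m(s,t)$. Thus $\phi$ extends to a homomorphism from $W$ to the Weyl group of $Q$. It takes $c$ to the Coxeter element in (Q3). Define linear maps
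\[\pi(e_{s,\lambda})=d_\lambda\alpha_s,\qquad \iota(\alpha_s)=\sum_\lambda d_\lambda e_{s,\lambda}.\]
One checks on basis vectors that both maps are $W$-equivariant and that
\begin{equation}\label{adjoint}
E(b,\iota v)=E(\pi b,v),\qquad E(\iota v,b)=E(v,\pi b).
\end{equation}

The \emph{block} $[\beta]$ of $\beta\in\Phi$ is the set of real roots of $Q$ that $\pi$ sends to positive multiples of $\beta$. We have $[\alpha_s]=\{e_{s,\lambda}:\lambda\in\Lambda\}$ and $[w\beta]=\phi(w)[\beta]$. Hence $[\beta]$ consists of $|\Lambda|$ orthogonal roots with the same sign as $\beta$. The product of their reflections is $\phi(t_\beta)$, and $\iota\beta$ is a combination of them with positive coefficients. Write $[D]$ for the union of the blocks of a set $D$. We regard $x\in V^*$ as the functional $x\circ\pi$ for $Q$, and we write $\widetilde\Delta_x$ for the canonical roots of $Q$ at this functional.

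\begin{lemma}\label{unfold}
We have $[\Delta_x]\subseteq\widetilde\Delta_x$. For a positive root $\beta\in\Phi_x$,
\[\bigcup_{b\in[\beta]}\supp_x(t_b)=[\supp_x(t_\beta)].\]
\end{lemma}

\begin{proof}
We show that $\gamma\in\Delta_x$ implies $[\gamma]\subseteq\widetilde\Delta_x$, by induction on $\ell(t_\gamma)$. This is clear for simple $\gamma$. Otherwise choose $s$ with $(\alpha_s,\gamma)>0$. Then $\alpha_s\in\inv(t_\gamma)$, so $x(\alpha_s)\ne0$. Apply induction to $s\gamma\in\Delta_{sx}$, and use \eqref{reflect} in $Q$ for each factor of $\phi(s)$.

Let $D=\supp_x(t_\beta)$. Since $\beta=g\gamma$ with $g\in W[D]$ and $\gamma\in D$, each $t_b$ has support in $[D]$. A word $t_{\gamma_1}\cdots t_{\gamma_k}$ in canonical generators is reduced exactly when all of the roots $t_{\gamma_1}\cdots t_{\gamma_{j-1}}\gamma_j$ are positive. So replacing each letter of a reduced word for $t_\beta$ by its block gives a reduced word for $\phi(t_\beta)=\prod_b t_b$. This word uses all of $[D]$.
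\end{proof}

\section{Cambrian shards}\label{camb sec}

In this section we identify $c$-shards with stability domains and prove that the $c$-families form a sublattice. Call $\beta\in\Phi^+$ \emph{$x$-semistable}, or \emph{$x$-stable}, if every $M_b$ with $b\in[\beta]$ has that property.

\begin{lemma}\label{factors}
Let $\beta$ be $x$-semistable. The stable factors of the $M_b$ with $b\in[\beta]$ are exactly the $M_g$ with $g\in[\supp_x(t_\beta)]$. In particular, every root in $\supp_x(t_\beta)$ is $x$-stable, and $\beta$ is $x$-stable if and only if $\beta\in\Delta_x$.
\end{lemma}

\begin{proof}
By (Q2), $M_b$ corresponds to an indecomposable representation of the Ext quiver of its stable factors. Its dimension vector $b'$ has full support, and is a real root by (Q1). Hence the Ext quiver has no loops, and the factors are exceptional. By Lemma~\ref{stable}(i), their dimensions form a subset $Z\subseteq\widetilde\Delta_x$. The Weyl group of the Ext quiver and the group generated by the reflections in $Z$ are isomorphic Coxeter systems, since the Gram matrices agree. The isomorphism takes $t_{b'}$ to $t_b$. Therefore $\supp_x(t_b)=Z$, and Lemma~\ref{unfold} finishes the proof.
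\end{proof}

\begin{lemma}\label{domain}
If $\beta$ is stable at some point, then the points at which it is semistable form a shard $\Sigma(\beta)$, and it is stable exactly on $\Sigma(\beta)^\circ$. If $t_\beta\le_Tc$, then $\beta$ is $\omega_\beta$-stable.
\end{lemma}

\begin{proof}
The stable points form a convex open subset of $H_\beta$, whose closure is the set of semistable points. By Lemma~\ref{factors}, the stable points are the semistable points with $\beta\in\Delta_x$. So they form a connected component of $\{x:\beta\in\Delta_x\}$, which is the relative interior of a shard.

Suppose $t_\beta\le_Tc$. By (Q3), the $M_b$ with $b\in[\beta]$ are exceptional, with no homomorphisms or extensions between distinct ones. By \eqref{adjoint}, $\omega_\beta\circ\pi$ is a positive combination of the functionals $\omega_b=E(\,\cdot\,,b)-E(b,\cdot\,)$. By (Q4), $M_b$ is $\omega_b$-stable. For $b'\ne b$ in the block and $N\subseteq M_b$, we have $\Hom(M_{b'},N)=0=\Ext(N,M_{b'})$. Hence $M_b$ is $\omega_{b'}$-semistable.
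\end{proof}

For now, we call every shard $\Sigma(\beta)$ of Lemma~\ref{domain} a $c$-shard. Proposition~\ref{isom} will show that this agrees with the definition in the introduction. For a $c$-family $K$, let $\F(K)$ be the category of representations filtered by the $M_g$ with $g\in[D(K)]$. These $M_g$ are stable at every base point of $K$.

\begin{lemma}\label{member}
For a $c$-family $K$, we have $t_\beta\in W(K)$ if and only if $M_b\in\F(K)$ for all $b\in[\beta]$. Consequently, $c$-families satisfy $K\preceq L$ if and only if $W(K)\subseteq W(L)$.
\end{lemma}

\begin{proof}
If $t_\beta\in W(K)$, then each $b\in[\beta]$ is the image of a positive real root of the Ext quiver of finitely many of the $M_g$. By (Q1) and (Q2), $\F(K)$ contains an indecomposable of dimension $b$, which must be $M_b$. The converse follows from Lemma~\ref{factors}. If $W(K)\subseteq W(L)$, then the roots of $K$ are semistable at a base point of $L$, and Lemma~\ref{one point} applies.
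\end{proof}

\begin{lemma}\label{special}
Let $\beta$ be semistable on a convex set $C$, let $z\in C^\circ$, and let $\gamma\in\supp_z(t_\beta)$. Then $\gamma$ is semistable on $C$. If $C$ contains a base point of a $c$-family $L$ with $t_\beta\in W(L)$, then $t_\gamma\in W(L)$.
\end{lemma}

\begin{proof}
Filter each $M_b$, $b\in[\beta]$, with $z$-stable quotients. For a term $N$ of the filtration, the function $x\mapsto x(N)$ is nonnegative on $C$ and vanishes at $z$, so it vanishes on $C$. Thus for every $x\in C$ the quotients are $x$-semistable, and their $x$-stable factors are among those of $M_b$. Now use Lemmas~\ref{factors} and~\ref{member}.
\end{proof}

For any family $K$, let $\rho(K)$ be the set of $c$-shards in $K$.

\begin{prop}\label{sublattice}
The family $\rho(K)$ is the greatest $c$-family below $K$. The $c$-families form a complete sublattice of $\Psi$. For $c$-families $K_i$, the reflections of $W(\bigwedge_i K_i)$ are exactly the reflections of $\bigcap_i W(K_i)$.
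\end{prop}

\begin{proof}
Let $L\preceq K$ be a $c$-family, and let $x$ be a base point of $K$. Each $\beta\in D(L)$ is $x$-semistable, and $\supp_x(t_\beta)\subseteq D(K)$. By Lemma~\ref{factors}, this support lies in $D(\rho(K))$. Hence $L\preceq\rho(K)$. It follows that any join of $c$-families is a $c$-family.

Now let $K=\bigwedge_iK_i$, and take $C$ and $y$ as in Proposition~\ref{meet}. If $t_\beta$ lies in every $W(K_i)$, then $\beta$ is semistable at each $x_i$, and so on $C$. By Lemmas~\ref{factors}, \ref{member} and~\ref{special}, $K(y,\supp_y(t_\beta))$ is a $c$-family below every $K_i$. Therefore $t_\beta\in W(\rho(K))$. Taking $\beta\in D(K)$ shows that $\rho(K)=K$, and the last assertion follows.
\end{proof}

\section{Noncrossing partition lattices}\label{nc sec}

We now locate $\NC_c(W)$ among the $c$-families and prove the remaining theorems.

A $c$-family $K$ is acyclic if and only if the Ext quiver of $\{M_g:g\in[D(K)]\}$ has no directed cycle. Indeed, there are no arrows within a block. For distinct $\gamma,\gamma'\in D(K)$ and any $g\in[\gamma]$, equation \eqref{adjoint} shows that there is an arrow from $g$ into $[\gamma']$ if and only if $E(\gamma,\gamma')\ne0$.

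Call a sequence $\beta_1,\ldots,\beta_k$ in $V$ \emph{triangular} if $E(\beta_i,\beta_i)=1$ and $E(\beta_j,\beta_i)=0$ for $j>i$. Such a sequence is linearly independent, and $E$ has positive determinant on its span $U$. The product $w=t_{\beta_1}\cdots t_{\beta_k}$ satisfies $wv-v\in U$ for all $v\in V$, and
\[E(\beta_j,wv)=E(\beta_j,t_{\beta_j}\cdots t_{\beta_k}v)=-E(t_{\beta_{j+1}}\cdots t_{\beta_k}v,\beta_j)=-E(v,\beta_j).\]
Hence $w$ depends only on $U$.

The roots of an acyclic $c$-family $K$ can be ordered triangularly; in particular $|K|\le n$. We write $w_K$ for the corresponding product. By (Q3) and \eqref{adjoint}, the roots in any factorization of $c$ into $n$ reflections are also triangular. Recall from \cite{IS} that $c$ has reflection length $n$, and that the reflections in such a factorization generate $W$.

\begin{lemma}\label{cover}
Let $K\prec L$ be acyclic $c$-families. There is an acyclic $c$-family $K'$ with $K\prec K'\preceq L$ and $|K'|=|K|+1$, and $w_K^{-1}w_{K'}$ is a reflection of $W$.
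\end{lemma}

\begin{proof}
Let $y$ be a base point of $L$. If $y$ is a base point of $K$, then $K\subsetneq L$, and we add one shard of $L$ to $K$. Otherwise $y$ lies in a facet $C$ of the polyhedral cone $\Gamma(K)$. Take $z\in C^\circ$, and put
\[K'=K\Bigl(z,\bigcup_{\beta\in D(K)}\supp_z(t_\beta)\Bigr).\]
By Lemmas~\ref{factors}, \ref{member} and~\ref{special}, this is a $c$-family with $K\preceq K'\preceq L$. A projective generator of $\F(K)$ is rigid and $z$-semistable, and its stable factors are the simple objects of $\F(K')$. By Proposition~\ref{acyclic}(i), $K'$ is acyclic.

The roots of $K'$ are independent and vanish on $C$, so $|K'|\le|K|+1$. Since $z$ is not a base point of $K$, some $M_g$ with $g\in[D(K)]$ has a proper $z$-stable subrepresentation. Its dimension lies in $[D(K')]$, and a base point of $K$ is positive on it. So $D(K')$ is not contained in the span $U$ of $D(K)$, and $|K'|=|K|+1$.

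Choose $\delta\ne0$ in the span of $D(K')$ with $E(\delta,U)=0$. Then $\delta\notin U$, and comparing determinants gives $E(\delta,\delta)>0$. Scale $\delta$ so that $E(\delta,\delta)=1$. Then $w_{K'}=w_Kt_\delta$, so $t_\delta$ is an involution in $W$ whose $(-1)$-eigenspace is a line. Every involution in $W$ is a product of reflections in orthogonal roots \cite{Ric}, so $t_\delta$ is a reflection of $W$.
\end{proof}

\begin{prop}\label{isom}
The map $K\mapsto w_K$ is an isomorphism from the poset of acyclic $c$-families to $\NC_c(W)$, and $W(K)=W(w_K)$. In particular, $\Sigma(\beta)$ is defined if and only if $t_\beta\le_Tc$.
\end{prop}

\begin{proof}
The greatest element of $\Psi$ is an acyclic $c$-family with product $c$. Given acyclic $c$-families $K\preceq L$, Lemma~\ref{cover} produces a chain of length $n$ through $K$ and $L$. This gives a factorization of $c$ into $n$ reflections having $w_K$ and $w_L$ as prefixes, in which the first $|K|$ factors lie in $W(K)$. Thus $w_K\le_Tw_L\le_Tc$.

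Conversely, let $c=t_{\beta_1}\cdots t_{\beta_n}$ with $\beta_i\in\Phi^+$, and let $u=t_{\beta_1}\cdots t_{\beta_k}$. Let $\A(u)$ be the wide subcategory generated by the $M_b$ in the first $k$ blocks. By (Q3), it is also determined by the other blocks, so it depends only on $u$. It increases with $u$. Put $x=-\sum_{j>k}E(\beta_j,\cdot\,)$. For $N\subseteq M\in\A(u)$, the number $x(N)$ is a positive combination of the numbers $\dim\Ext(M_b,N)$, with $b$ in the last $n-k$ blocks. It is thus nonnegative, and it is zero exactly when $N\in\A(u)$. So the simple objects of $\A(u)$ are $x$-stable, and they are the stable factors of its generators.

By Lemma~\ref{factors}, $\A(u)=\F(K(u))$ for a $c$-family $K(u)$. By (Q3), this family is acyclic and has $k$ elements. Its roots have the same span as $\beta_1,\ldots,\beta_k$, so $w_{K(u)}=u$. By Lemma~\ref{member}, $u\mapsto K(u)$ preserves order.

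If $u=w_K$, then the factorization in the first paragraph shows that $\A(u)\subseteq\F(K)$, so $K(u)\preceq K$. The sizes agree, so $K(u)=K$ by Lemma~\ref{cover}. The remaining assertions follow by considering families with one element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main camb}]
After Propositions~\ref{sublattice} and~\ref{isom}, it remains to treat meets and sortable elements. Suppose $u=\bigwedge_iu_i$ in $\NC_c(W)$. Each shard of the $c$-family $K=\bigwedge_iK(u_i)$ corresponds to a reflection below every $u_i$, and hence below $u$. Thus $W(K)\subseteq W(u)$, and $K=K(u)$.

An element is $c$-sortable if and only if all of its canonical joinands are \cite[Sections~7--8]{RS}. So it suffices to show that, when $\psi(j)=\{\Sigma\}$, the element $j$ is $c$-sortable if and only if $\Sigma$ is a $c$-shard. Let $s=s_1$. We use induction on rank and length, through the following recursion from \cite{RS}. If $j\not\ge s$, then $j$ is $c$-sortable exactly when it lies in $W_{S\setminus\{s\}}$ and is $sc$-sortable. If $j\ge s$, then $j$ is $c$-sortable exactly when $sj$ is $scs$-sortable. The case $j=s$ is clear. Let $\beta$ be the cover root of $j$, and let $x$ be a relative interior point of the lower facet of $jB$.

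Suppose $j\not\ge s$, so that $x(\alpha_s)>0$. The vertices $(s,\lambda)$ are sources of $Q$, so an $x$-semistable representation vanishes at them. Hence, if $\Sigma$ is a $c$-shard, then $\beta$ is a root of $W_{S\setminus\{s\}}$. In that case $\beta$ is an inversion of the maximal prefix of $j$ in this subgroup, so that prefix is $j$. For $j\in W_{S\setminus\{s\}}$, the roots cutting $H_\beta$ lie in the subgroup, and by Proposition~\ref{isom} we have $t_\beta\le_Tc$ exactly when $t_\beta\le_Tsc$. Induction on rank applies.

Suppose $j>s$, so that $x(\alpha_s)<0$. The only cover root of $sj$ is $s\beta$. The map $s$ carries $\NC_c(W)$ to $\NC_{scs}(W)$ by conjugation, and it carries the Euler form of $c$ to that of $scs$. It is therefore enough to see that $[x,\omega_\beta]$ lies in the relative interior of a shard of $H_\beta$ exactly when its image under $s$ does so in $H_{s\beta}$. Writing $\beta=\sum_r\beta_r\alpha_r$, we have $\omega_\beta(\alpha_s)=\sum_{r\ne s}\beta_r(\alpha_s,\alpha_r)\le0$. If this is negative, then \eqref{reflect} applies along the segment. If it is zero, then $s$ fixes every inversion of $t_\beta$, and so preserves every shard of $H_\beta$.
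\end{proof}

\begin{prop}\label{parabolic}
If $K$ is a parabolic $c$-family and $L$ is an acyclic $c$-family, then $K\wedge L$ is acyclic and $W(K\wedge L)=W(K)\cap W(L)$. In particular, every parabolic family is acyclic.
\end{prop}

\begin{proof}
We begin with a standard observation. Let $P$ be parabolic, and let $R$ be a reflection subgroup with linearly independent canonical roots. Then $P\cap R$ is a parabolic subgroup of $R$. To see this, write $P$ as the stabilizer of a point $p$ of the Tits cone. The restriction of $p$ to the span of $\Delta(R)$ lies in the Tits cone of $R$. Its stabilizer is generated by the reflections of $R$ fixing $p$, so it equals $P\cap R$. Together with Proposition~\ref{sublattice}, this gives $W(K\wedge L)=W(K)\cap W(L)$.

In the Weyl group of $Q$, let $P$ and $R$ be generated by the reflections in $[D(K)]$ and $[D(L)]$ respectively. Since $D(K)=\{g\alpha_s:s\in J\}$ for some $g$ and $J$, the group $P$ is parabolic. The category $\F(L)$ is the category of representations of an acyclic quiver $Q_L$, with Weyl group $R$. By the observation, $P\cap R$ is parabolic in $R$.

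By Proposition~\ref{meet}, $K\wedge L$ has a base point $y$ on a segment joining base points of $K$ and $L$. This point vanishes on all roots of $P\cap R$. The simple objects of $\F(K\wedge L)$ are $y$-stable exceptional objects of $\F(L)$, and their dimensions are roots of $P\cap R$. Proposition~\ref{acyclic}(ii), applied to $Q_L$, shows that no finite set of them forms a directed cycle.

For the last assertion, replace a parabolic family by its image under $\rho$, which is parabolic, and take $L$ to be the greatest element of $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main par}]
By Proposition~\ref{meet}, $\Par$ is a lattice, with the same meets as $\Psi$. By Propositions~\ref{isom} and~\ref{parabolic}, its $c$-families are exactly the parabolic noncrossing partitions. They are closed under meets by Proposition~\ref{sublattice}. If $K$ is the join in $\Par$ of two of them, then $\rho(K)$ is also a parabolic upper bound, so $K=\rho(K)$. The last assertion is Proposition~\ref{parabolic}.
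\end{proof}

The proof of Theorem~\ref{main sharp} needs one more lemma.

\begin{lemma}\label{pair}
Let $W$ be irreducible and infinite, of rank at least three. There is an element $w\in\NC_c(W)$ of rank three, and there are distinct reflections $t_\beta,t_\gamma\le_Tw$, such that $E(\beta,\gamma)E(\gamma,\beta)\ge1$.
\end{lemma}

\begin{proof}
We first find $w$ of rank three with $W(w)$ irreducible and infinite. Let $J\subseteq S$ be minimal with $W_J$ infinite. If $|J|\le3$, a suitable subword of $c$ will do. Otherwise $W_J$ is affine or compact hyperbolic \cite[Sections~6.8--6.9]{Hum}. We claim that there are $s\in J$ and a root $\eta$ of $W_{J\setminus\{s\}}$ with $(\alpha_s,\eta)\le-2$.

In the affine case, take the affine vertex and the highest root. If the diagram is a cycle, take any $s$ and a root of the remaining path with all coefficients at least $1$. Every other diagram on the list is $H_3$ or $H_4$ with one vertex $s$ attached. With $\tau=2\cos(\pi/5)$, these two systems have roots with coefficients $(\tau^2,2\tau,\tau)$ and $(2+3\tau,2+4\tau,1+3\tau,2\tau)$. The only coefficient less than $2$ is the last one for $H_3$. A vertex attached there has an edge labeled at least $4$, and $\sqrt2\,\tau>2$. This proves the claim.

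The subword of $c$ on $J$ is conjugate to $sc'$, where $c'$ is a Coxeter element of the finite group $W_{J\setminus\{s\}}$, and $t_\eta\le_Tc'$. So $c$ has a factorization $t_1\cdots t_n$ into reflections with $t_1t_2$ of infinite order. Since the $t_i$ generate the irreducible group $W$, some $t_j$ with $j>2$ fails to commute with $t_1$ or with $t_2$. Put $w=t_1t_2t_j$.

Let $\beta_1,\beta_2,\beta_3$ be the roots of $K(w)$, in triangular order. Put $a=-(\beta_1,\beta_2)$, $b=-(\beta_2,\beta_3)$ and $e=-(\beta_1,\beta_3)$. If all three are nonzero, take $\beta=\beta_2$ and $\gamma=t_{\beta_1}\beta_3$. The product in the statement is then $abe\ge1$.

Otherwise, note that replacing $(\beta_1,\beta_2,\beta_3)$ by $t_{\beta_1}(\beta_2,\beta_3,\beta_1)$ gives another factorization of $w$ and rotates the Gram matrix. So we may assume that $e=0$. Then $a^2+b^2\ge4$, because $W(w)$ is infinite. If $a,b\ge\sqrt2$, take $\beta=\beta_2$ and $\gamma=t_{\beta_1}t_{\beta_3}\beta_2$. The product is $(a^2-1)(b^2-1)\ge1$. In the remaining case, by the symmetry reversing the factorization, we may assume that $a=1$ and $b^2\ge3$. Take $\beta=t_{\beta_2}\beta_3$ and
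\[\gamma=w\beta=b(b^2-2)(\beta_1+\beta_2)+(b^2-1)\beta_3.\]
Then $E(\beta,\gamma)=-1$ and $E(\gamma,\beta)=-(b^4-3b^2+1)\le-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main sharp}]
(i) If $\NC_c(W)$ is a lattice, then it is complete, since it has finite height. By Theorem~\ref{main camb}, the acyclic $c$-families are then closed under all meets. A family $K$ is acyclic exactly when $\rho(K)$ is, and Proposition~\ref{sublattice} implies that $\rho$ preserves meets. So the acyclic families are closed under all meets, and they form a complete lattice. This lattice contains $\psi(W)$ by Proposition~\ref{parabolic}. It is closed under $\rho$, so a join of $c$-families in it is a $c$-family.

(ii) If each component is finite or has rank two, then every $R_x$ is parabolic. Thus $\Psi=\Par$, and Theorem~\ref{main par} applies.

Otherwise, apply Lemma~\ref{pair} to a component, and choose the signs of $\beta$ and $\gamma$ to be positive. Let $U$ be the span of the roots of $W(w)$. The form $E$ has nonpositive determinant on the span of $\beta$ and $\gamma$, so no element of rank two lies above both $t_\beta$ and $t_\gamma$. If $\NC_c(W)$ were a sublattice, the join of $\{\Sigma(\beta)\}$ and $\{\Sigma(\gamma)\}$ in $\Psi$ would therefore be $K(w)$.

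Choose a nonzero $\alpha\in U$ with $E(\alpha,\beta)=E(\alpha,\gamma)=0$. Then $E(\alpha,\alpha)\le0$: it is zero if $\alpha$ is in the span of $\beta$ and $\gamma$, and otherwise we compare determinants. The two roots $\delta_1,\delta_2$ of $K(t_\beta w)$ span $\{v\in U:E(v,\beta)=0\}$. Since $(\delta_1,\delta_2)\le0$, the coefficients of $\alpha$ in this basis have the same sign. Replace $\alpha$ by $-\alpha$ if necessary, so that they are positive. By (Q3), $\beta$ is semistable for each $-E(\delta_i,\cdot\,)$, and hence for $x=-E(\alpha,\cdot\,)$. The same argument applies to $\gamma$, and it requires the same sign, since $\alpha$ is now a nonnegative combination of simple roots.

Thus $K(x,\Delta_x)$ lies above both $\{\Sigma(\beta)\}$ and $\{\Sigma(\gamma)\}$. But $E$ is nondegenerate on $U$, so $x|_U\ne0$, and $K(x,\Delta_x)$ does not lie above $K(w)$.
\end{proof}

\begin{example}
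In type $\widetilde A_2$ with $c=s_1s_2s_3$, let $\beta=\alpha_{s_2}$ and $\gamma=\alpha_{s_1}+\alpha_{s_3}$. The shard $\Sigma(\beta)$ is a whole plane, and $\Sigma(\gamma)$ is the half of $H_\gamma$ on which $\alpha_{s_3}$ is nonnegative. Their relative interiors meet along a ray outside the Tits cone. Since $E(\beta,\gamma)=E(\gamma,\beta)=-1$, the two shards form a cycle. This family is their join in $\Psi$. Its group is infinite dihedral and is not parabolic. In $\Par$, as in $\NC_c(W)$, their join is the greatest element.
\end{example}

\begin{thebibliography}{99}

\bibitem{BK} P. Baumann and J. Kamnitzer, \textit{Preprojective algebras and MV polytopes.} Represent. Theory \textbf{16} (2012).

\bibitem{Bes} D. Bessis, \textit{A dual braid monoid for the free group.} J. Algebra \textbf{302} (2006).

\bibitem{BW} T. Brady and C. Watt, \textit{Non-crossing partition lattices in finite real reflection groups.} Trans. Amer. Math. Soc. \textbf{360} (2008).

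\bibitem{CB} W. Crawley-Boevey, \textit{Exceptional sequences of representations of quivers.} Representations of algebras (Ottawa, 1992), CMS Conf. Proc. \textbf{14}, 1993.

\bibitem{CP} J. Crisp and L. Paris, \textit{The solution to a conjecture of Tits on the subgroup generated by the squares of the generators of an Artin group.} Invent. Math. \textbf{145} (2001).

\bibitem{DST} W. Dana, D. E. Speyer and H. Thomas, \textit{Shard modules.} arXiv:2303.16332.

\bibitem{DPS} E. Delucchi, G. Paolini and M. Salvetti, \textit{Dual structures on Coxeter and Artin groups of rank three.} Geom. Topol. \textbf{28} (2024).

\bibitem{DX} B. Deng and J. Xiao, \textit{A quiver description of hereditary categories and its application to the first Weyl algebra.} Algebras and modules II, CMS Conf. Proc. \textbf{24}, 1998.

\bibitem{Dyer} M. Dyer, \textit{Reflection subgroups of Coxeter systems.} J. Algebra \textbf{135} (1990).

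\bibitem{Gob} T. Gobet, \textit{Absolute moved spaces and noncrossing partition posets in arbitrary Coxeter groups.} arXiv:2609.37867.

\bibitem{HR} E. J. Hanson and N. Reading, \textit{Para-exceptional sequences for tame hereditary algebras and McCammond-Sulway lattices.} arXiv:2510.16177.

\bibitem{Heng} E. Heng, \textit{Coxeter quiver representations in fusion categories and Gabriel's theorem.} arXiv:2302.01866.

\bibitem{HK} A. Hubery and H. Krause, \textit{A categorification of non-crossing partitions.} J. Eur. Math. Soc. \textbf{18} (2016).

\bibitem{Hum} J. E. Humphreys, \textit{Reflection groups and Coxeter groups.} Cambridge University Press, 1990.

\bibitem{IS} K. Igusa and R. Schiffler, \textit{Exceptional sequences and clusters} (with an appendix communicated by H. Thomas). J. Algebra \textbf{323} (2010).

\bibitem{IT} C. Ingalls and H. Thomas, \textit{Noncrossing partitions and representations of quivers.} Compos. Math. \textbf{145} (2009).

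\bibitem{Kac} V. G. Kac, \textit{Root systems, representations of quivers and invariant theory.} Invariant theory (Montecatini, 1982), Lecture Notes in Math. \textbf{996}, 1983.

\bibitem{King} A. D. King, \textit{Moduli of representations of finite-dimensional algebras.} Quart. J. Math. \textbf{45} (1994).

\bibitem{McC} J. McCammond, \textit{Dual euclidean Artin groups and the failure of the lattice property.} J. Algebra \textbf{437} (2015).

\bibitem{MS} J. McCammond and R. Sulway, \textit{Artin groups of Euclidean type.} Invent. Math. \textbf{210} (2017).

\bibitem{Miz} Y. Mizuno, \textit{Shard theory for $g$-fans.} Int. Math. Res. Not. (2024).

\bibitem{Rea} N. Reading, \textit{Noncrossing partitions and the shard intersection order.} J. Algebraic Combin. \textbf{33} (2011); arXiv:0909.3288.

\bibitem{ReaBook} N. Reading, \textit{Lattice theory of the poset of regions.} Lattice theory: special topics and applications, Vol. 2, Birkh\"auser, 2016.

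\bibitem{RS} N. Reading and D. E. Speyer, \textit{Sortable elements in infinite Coxeter groups.} Trans. Amer. Math. Soc. \textbf{363} (2011).

\bibitem{Ric} R. W. Richardson, \textit{Conjugacy classes of involutions in Coxeter groups.} Bull. Austral. Math. Soc. \textbf{26} (1982).

\bibitem{Sch} A. Schofield, \textit{General representations of quivers.} Proc. London Math. Soc. \textbf{65} (1992).

\bibitem{SY} Y. Sekiya and K. Yamaura, \textit{Tilting theoretical approach to moduli spaces over preprojective algebras.} Algebr. Represent. Theory \textbf{16} (2013).

\bibitem{STW} C. Stump, H. Thomas and N. Williams, \textit{Cataland: Why the Fuss?} arXiv:1503.00710.

\bibitem{Tho} H. Thomas, \textit{Stability, shards, and preprojective algebras.} Contemp. Math. \textbf{705} (2018).

\end{thebibliography}
\end{document}
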